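\documentclass[11pt]{amsart}
\usepackage[margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\newcommand{\CP}{\mathcal{C}(P)}
\newcommand{\SP}{\mathcal{S}(P)}
\newcommand{\HP}{\mathcal{H}(P)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ff}{\mathbf{f}}

\begin{document}

\title{On ample generics and shadowing for the pseudo-arc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be the pseudo-arc. We prove that the homeomorphism group of $P$ does not have ample generics: for every $n\ge2$, each diagonal conjugacy class of $n$-tuples is meager, although dense classes are known to exist. The obstruction is the failure of a shadowing property for actions of the free group. For a single map we prove the opposite: shadowing is $C^0$-generic among the continuous self-maps, the continuous surjections, and the homeomorphisms of $P$. This answers a question of Meddaugh and Stephens (2026).
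\end{abstract}

\maketitle

\section{Introduction}

In what follows, $P$ is the pseudo-arc, that is, the unique nondegenerate chainable hereditarily indecomposable continuum, and $d$ is a metric on it. We write $\CP$, $\SP$ and $\HP$ for the spaces of continuous self-maps, continuous self-surjections and homeomorphisms of $P$. They carry the uniform metric, also denoted by $d$. All three are Polish spaces, and $\HP$ is a Polish group.

The {\em diagonal conjugacy class} of $(f_1,\dots,f_n)\in\HP^n$ is the set
\[
\{(hf_1h^{-1},\dots,hf_nh^{-1})\colon h\in\HP\}.
\]
A Polish group has {\em ample generics} if it has a residual diagonal conjugacy class for every $n\ge1$. Our main result decides whether $\HP$ has this property.

\begin{thm}\label{main}
For every $n\ge2$, all diagonal conjugacy classes in $\HP^n$ are meager. In particular, $\HP$ does not have ample generics.
\end{thm}

The second result concerns a single map.

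\begin{defi}
Let $f\in\CP$. A {\em $\delta$-pseudo orbit} of $f$ is a sequence $(x_i)_{i\ge0}$ in $P$ with $d(f(x_i),x_{i+1})<\delta$ for all $i$. A {\em continuous $\delta$-method} is a sequence $(\chi_i)_{i\ge0}$ in $\CP$ with $\chi_0=\id$ and $d(f\chi_i,\chi_{i+1})<\delta$ for all $i$. We say that $f$ has {\em bi-shadowing} if for each $\epsilon>0$ there is $\delta>0$ such that, given any $\delta$-pseudo orbit and any continuous $\delta$-method, some $z\in P$ satisfies $d(\chi_i(z),x_i)<\epsilon$ for all $i\ge0$. The case $\chi_i=f^i$ is the usual {\em shadowing property}.
\end{defi}

\begin{thm}\label{single}
In each of $\CP$, $\SP$ and $\HP$, the maps with bi-shadowing form a residual subset. In particular, the shadowing property is generic in all three spaces.
\end{thm}

Kechris and Rosendal \cite{KR} showed that ample generics imply the small index property and automatic continuity. Kwiatkowska \cite{Kw1} proved that the homeomorphism group of the Cantor set has ample generics, whereas ${\rm Aut}(\mathbb{Q},<)$ has no generic pair by a theorem of Hodkinson (see \cite{T}). Large conjugacy classes for the pseudo-arc were studied in \cite{Kw2}, where it was conjectured that $\HP$ has a dense one. Bice and Malicki \cite{BM} proved this conjecture. Po\'or and Solecki \cite{PS} then found dense diagonal classes in $\HP^n$ for every $n$. General criteria for dense and non-meager classes in homeomorphism groups are given in \cite{Ma}. To our knowledge, it was not known for any $n$ whether $\HP^n$ has a residual class. Theorem \ref{main} settles this for all $n\ge2$. We do not settle the case $n=1$.

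Shadowing is known to be generic on closed smooth manifolds \cite{MO,PP}, on the Cantor set \cite{BD}, and for maps of locally connected one-dimensional continua \cite{KMOK}. Meddaugh and Stephens \cite{MS} treat continuous self-maps of spaces that retract onto graphs. They ask whether shadowing can be generic among the surjections of a space that is not locally connected \cite[Question 4.1]{MS}, and they pose a similar question on bi-shadowing for homeomorphisms \cite[Question 4.2]{MS}. The pseudo-arc contains no arc, so it lies outside the scope of these results, although particular homeomorphisms of it with shadowing are known \cite{KO}. Theorem \ref{single} answers the first question with a continuum, and also the second for bi-shadowing as defined above.

One step of our approach, the choice of a minimal subcontinuum, is in the spirit of Kawaguchi's proof that distributional chaos is generic \cite{Ka}. Building on Good and Meddaugh \cite{GM}, he describes a system by an inverse sequence of finite-type stages. He then makes an extremal choice of components so that the Mittag-Leffler condition, and with it shadowing, passes to the chosen subsystem. His theorems need a zero-dimensional chain recurrent set, but an extremal choice can also be made among continua. For Theorem \ref{single}, there is a formal resemblance: the stages are compact one-dimensional manifolds, and in each we select a component which every nearby system covers completely. For Theorem \ref{main}, we select a subcontinuum that is minimal among those which reproduce the action at every finite stage.

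To describe the latter proof, let $F$ be the free group on $a,b$. A pair $\ff=(f_a,f_b)\in\HP^2$ determines a homomorphism $w\mapsto f_w$ from $F$ to $\HP$.

\begin{defi}
A {\em $\delta$-pseudo orbit of maps} for $\ff$ is a family $(k_w)_{w\in F}$ in $\CP$ such that $d(f_sk_w,k_{sw})<\delta$ for all $w\in F$ and $s\in\{a,b\}$. We say that $\ff$ has {\em parametric shadowing} if for each $\epsilon>0$ there is $\delta>0$ such that, for every such family and every finite $B\subset F$, some $k\in\CP$ satisfies $d(f_wk,k_w)<\epsilon$ for all $w\in B$.
\end{defi}

Theorem \ref{main} follows from two lemmas.

\begin{lem}\label{necessary}
A pair whose diagonal conjugacy class is non-meager has parametric shadowing.
\end{lem}

\begin{lem}\label{failure}
There is a non-empty open set $\mathcal{U}\subset\HP$ such that no pair in $\mathcal{U}\times\HP$ has parametric shadowing.
\end{lem}

Lemma \ref{necessary} is an analogue for $P$ of the link between generic actions and shadowing that Doucha \cite{D} found for the Cantor set. For Lemma \ref{failure}, we show that an arbitrarily small shrinking of the selected continuum can be detected in many disjoint branches of $F$. A pseudo orbit can switch these shrinkings on and off in cyclic order as often as we please, and a fixed chain covering $P$ has no room for so many cycles.

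Section 2 recalls what we need about $P$. Section 3 contains an extension lemma and a lemma on intervals. In Section 4 we prove Lemma \ref{necessary} and reduce Theorem \ref{main} to Lemma \ref{failure}, which is proved in Section 5. Theorem \ref{single} is proved in Section 6, using only Section 2.

\section{Preliminaries}

All maps are continuous, and $\|\cdot\|$ is the supremum norm. Subcontinua may be single points, and their convergence refers to the Hausdorff metric.

\subsection{{\it The pseudo-arc}}

A continuum $Y$ is {\em chainable} if for every $\epsilon>0$ there is a map $s\colon Y\to\mathbb{R}$ whose fibers have diameter less than $\epsilon$. By compactness, there is then $\eta>0$ such that $|s(y)-s(z)|<\eta$ implies $d(y,z)<\epsilon$. The {\em composant} of a point is the union of the proper subcontinua containing it. We use the following known facts, for which \cite{Lew,N} are general references.

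\begin{itemize}
\item[(P1)] Two subcontinua of $P$ that intersect are nested. Every nondegenerate subcontinuum of $P$ is homeomorphic to $P$. The space $P$ is homogeneous, and every $f\in\CP$ has a fixed point.
\item[(P2)] The composants partition $P$ into uncountably many dense sets. The composant of $x$ is the union of an increasing sequence of proper subcontinua containing $x$. If $x,y$ lie in different composants, there are surjections $s\colon P\to[0,1]$ with $s(x)=0$, $s(y)=1$ and arbitrarily small fibers.
\item[(P3)] Every chainable continuum $Y$ is a continuous image of $P$. If $\lambda,\mu\colon P\to Y$ are surjections, then $\mu$ is a uniform limit of maps $\lambda h$ with $h\in\HP$ \cite{IS}. In particular, a non-constant $\mu\in\CP$ is a uniform limit of homeomorphisms of $P$ onto $\mu(P)$.
\item[(P4)] Let $C_1,\dots,C_m$ be proper subcontinua of $P$ in pairwise different composants, and let $C'_1,\dots,C'_m$ be another such family. Then any homeomorphisms $C_i\to C'_i$, $1\le i\le m$, have a common extension in $\HP$ \cite{Leh}.
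\item[(P5)] If $\lambda$ maps a continuum $C$ into a chainable continuum, then every subcontinuum of $\lambda(C)$ is the image of a subcontinuum of $C$ \cite[Chapter XII]{N}.
\end{itemize}

\subsection{{\it The Effros theorem}}

If a Polish group $G$ acts continuously and transitively on a Polish space, then $Nx$ is a neighborhood of $x$ for every point $x$ and every neighborhood $N$ of the identity of $G$ \cite{E}. By (P1) and compactness, this gives the following.
\begin{itemize}
\item[(P6)] For each $\epsilon>0$ there is $\delta>0$ such that, whenever $d(x,y)<\delta$, some $h\in\HP$ satisfies $h(x)=y$ and $d(h,\id)<\epsilon$.
\end{itemize}

\subsection{{\it Approximate factorization}}

\begin{lem}\label{lift}
Let $C$ be a subcontinuum of $P$ and $Y$ a chainable continuum. If $\lambda\colon C\to Y$ and $\mu\colon P\to Y$ satisfy $\mu(P)\subset\lambda(C)$, then $\mu$ is a uniform limit of maps $\lambda e$ with $e\colon P\to C$.
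\end{lem}

\begin{proof}
If $\mu$ is constant, take $e$ constant. Otherwise, (P5) gives a subcontinuum $C'\subset C$ with $\lambda(C')=\mu(P)$. It is homeomorphic to $P$, so (P3) applies.
\end{proof}

\begin{lem}\label{near}
\begin{itemize}
\item[(1)] Let $s\colon P\to\mathbb{R}$ be a map, $e\in\CP$, and $C$ a subcontinuum. If every point of $se(P)$ is at distance less than $\eta$ from $s(C)$, then $\|se'-se\|<\eta$ for some $e'\colon P\to C$.
\item[(2)] For each $\epsilon>0$ there is $\delta>0$ such that, if $e\in\CP$ has image in the $\delta$-neighborhood of a subcontinuum $C$, then $d(e',e)<\epsilon$ for some $e'\colon P\to C$.
\end{itemize}
\end{lem}

\begin{proof}
For (1), let $\mu$ be $se$ followed by the nearest-point retraction onto the interval $s(C)$, and apply Lemma \ref{lift} with $\lambda=s|_C$. For (2), apply (1) to a map $s$ with fibers of diameter less than $\epsilon$.
\end{proof}

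\begin{lem}\label{path}
Let $\phi$ map $P$ into a rectangle in $\mathbb{R}^2$, and let $x\in P$ and $\eta>0$. There are a surjection $t\colon P\to[0,1]$ and a path $\gamma$ in the rectangle such that $\gamma(0)=\phi(x)$ and $\|\gamma t-\phi\|<\eta$.
\end{lem}

\begin{proof}
By (P2), take a surjection $t$ with $t(x)=0$ and sufficiently small fibers. For large $n$, choose $z_j\in t^{-1}(j/n)$ with $z_0=x$, put $\gamma(j/n)=\phi(z_j)$, and interpolate linearly.
\end{proof}

\section{Preparatory lemmas}

Call $(k_1,\dots,k_m)\in\CP^m$ {\em independent} if the $k_i$ are embeddings onto proper subcontinua lying in pairwise different composants. Let $\mathcal{T}_m$ be the set of independent $m$-tuples. The group $\HP$ acts continuously on $\mathcal{T}_m$ by composition on the left, and the action is transitive by (P4). The first lemma shows that the Effros theorem applies to this action.

\begin{lem}\label{dense}
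$\mathcal{T}_m$ is a dense $G_\delta$ subset of $\CP^m$.
\end{lem}

\begin{proof}
The non-surjective embeddings form a $G_\delta$ set. For a non-empty open $O\subset P$, the pairs of points lying in a common subcontinuum of $P\setminus O$ form a closed set. Letting $O$ run through a countable base, we see that lying in the same composant is an $F_\sigma$ relation. Hence $\mathcal{T}_m$ is $G_\delta$.

By (P2) and Lemma \ref{near}(2), every map is a limit of non-surjective maps. A non-surjective map is a limit of non-surjective embeddings: use (P3) if it is non-constant, and embed $P$ in a small subcontinuum if it is constant. Finally, by (P2) and (P6), homeomorphisms close to the identity move $m$ given proper subcontinua into different composants.
\end{proof}

\begin{lem}\label{union}
Let $\mu_1,\dots,\mu_r\colon P\to P\times P$ be maps such that $Z=\bigcup_i\mu_i(P)$ is connected. There is a surjection $\lambda\colon P\to Z$ such that each $\mu_i$ is a uniform limit of maps $\lambda e$ with $e\in\CP$.
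\end{lem}

\begin{proof}
Order the maps so that each image after the first meets an earlier one. By induction, it is enough to treat $r=2$. Let $\mu_1(x_1)=\mu_2(x_2)$, and let $Y$ be the union of two copies of $P$, glued at $x_1$ and $x_2$. Take $s_1,s_2\colon P\to[0,1]$ with small fibers and $s_i(x_i)=0$. Then $-s_1$ and $s_2$ define a map $Y\to\mathbb{R}$ with small fibers, so $Y$ is chainable. Let $\omega\colon P\to Y$ be a surjection, and let $\lambda$ be $\omega$ followed by the map $Y\to Z$ given by $\mu_1$ and $\mu_2$. Now apply Lemma \ref{lift} to $\omega$ and the two inclusions $P\to Y$.
\end{proof}

The next lemma is a controlled form of (P4). What matters is that $\delta$ does not depend on $m$.

\begin{lem}\label{extend}
For each $\epsilon>0$ there is $\delta>0$ with the following property. If $m\ge1$ and $(k_i),(k'_i)\in\mathcal{T}_m$ satisfy $d(k_i,k'_i)<\delta$ for all $i$, then there is $h\in\HP$ with $d(h,\id)<\epsilon$ and $hk_i=k'_i$ for all $i$.
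\end{lem}

\begin{proof}
Let $\delta<\epsilon/2$ correspond to $\epsilon/2$ in (P6). Fix $o\in P$, and choose $g_i\in\HP$ with $d(g_i,\id)<\epsilon/2$ and $g_ik_i(o)=k'_i(o)$. Consider the maps
\[
(\id,\id),\quad(\id,g_i),\quad(k_i,k'_i)\qquad(1\le i\le m)
\]
from $P$ to $P\times P$. The graph of $g_i$ meets the image of $(k_i,k'_i)$, and it meets the diagonal because $g_i$ has a fixed point. So the union of the images is connected. Let $\lambda=(\lambda_1,\lambda_2)$ be given by Lemma \ref{union}. Both $\lambda_1$ and $\lambda_2$ are surjective, and $d(\lambda_1,\lambda_2)<\epsilon/2$.

Choose $e_i\in\CP$ with $\lambda e_i$ close to $(k_i,k'_i)$. By Lemma \ref{dense}, we may assume $(e_i)\in\mathcal{T}_m$. By (P3), choose $h_1,h_2\in\HP$ close to $\lambda_1,\lambda_2$. The independent tuples $(h_1e_i)$ and $(h_2e_i)$ can thus be made as close to $(k_i)$ and $(k'_i)$ as we wish. If the approximations are fine enough, the Effros theorem for $\mathcal{T}_m$, applied at $(k_i)$ and at $(k'_i)$, gives $u_1,u_2\in\HP$ with
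\[
u_1h_1e_i=k_i,\qquad u_2h_2e_i=k'_i,\qquad d(u_jh_j,\lambda_j)<\epsilon/4\quad(j=1,2).
\]
Put $h=u_2h_2(u_1h_1)^{-1}$. Then $hk_i=k'_i$ and $d(h,\id)=d(u_2h_2,u_1h_1)<\epsilon$.
\end{proof}

The last lemma of this section bounds the number of cycles that labelled intervals of a finite chain can perform.

\begin{lem}\label{intervals}
Let $K_1,\dots,K_m$, $m\ge2$, be closed intervals with endpoints in $\{0,\dots,N\}$, and let $n_1,\dots,n_m$ be integers. Suppose that for every $j<m$,
\begin{itemize}
\item[(1)] $K_j\cap K_{j+1}\ne\emptyset$ and $|n_{j+1}-n_j|\le20$,
\item[(2)] if $K_l\subset K_j\cup K_{j+1}$, then $n_l$ is congruent modulo $100$ to an integer in $[n_j-20,n_j+20]$.
\end{itemize}
Then $|n_j-n_l|\le50N+40$ for all $j,l<m$.
\end{lem}

\begin{proof}
Let $J_1,\dots,J_r$ be the distinct members of $\{K_1,\dots,K_m\}$ that are minimal under inclusion. They can be numbered so that both endpoints strictly increase, and so $r\le N+1$. Successively choose integers $\nu_1,\dots,\nu_r$ such that $|\nu_{p+1}-\nu_p|\le50$ and $\nu_p\equiv n_l\pmod{100}$ for some $l$ with $K_l=J_p$.

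For $j<m$, the set $Q_j=\{p\colon J_p\subset K_j\cup K_{j+1}\}$ is non-empty, and it consists of consecutive integers since $K_j\cup K_{j+1}$ is an interval. For $j<m-1$ we have $Q_j\cap Q_{j+1}\ne\emptyset$, because $K_{j+1}$ contains some $J_p$. By (2), for $p\in Q_j$ there is an integer $z(p,j)$ with
\[
|\nu_p-n_j-100z(p,j)|\le20.
\]
If $p,p+1\in Q_j$, then $100|z(p+1,j)-z(p,j)|\le90$. If $p\in Q_j\cap Q_{j+1}$, then $100|z(p,j+1)-z(p,j)|\le60$. Hence all the $z(p,j)$ are equal. Since any two $\nu_p$ differ by at most $50N$, the lemma follows.
\end{proof}

\section{Reduction of Theorem \ref{main} to Lemma \ref{failure}}

\begin{proof}[Proof of Lemma \ref{necessary}]
Suppose that the class of $\ff$ is non-meager, and let $\epsilon>0$. Write $h\cdot\ff$ for the conjugate of $\ff$ by $h$, and let $G_0=\{h\in\HP\colon d(h,\id)<\epsilon/6\}$. Countably many left translates of $G_0$ cover $\HP$, so $G_0\cdot\ff$ is dense in some non-empty open set. Choose $h_0\in G_0$ with $h_0\cdot\ff$ in that set, and translate by $h_0^{-1}$. This shows that the pairs $h\cdot\ff$ with $d(h,\id)<\epsilon/3$ are dense in an open neighborhood $\mathcal{N}$ of $\ff$. Take $\epsilon_1>0$ such that $(h_af_a,h_bf_b)\in\mathcal{N}$ whenever $h_a,h_b\in\HP$ are $\epsilon_1$-close to the identity. Let $\delta$ correspond to $\epsilon_1$ in Lemma \ref{extend}.

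Let $(k_w)$ be a $\delta$-pseudo orbit of maps and let $B\subset F$ be finite. We may assume that $B$ is a ball of positive radius about $1$ in the word metric. By Lemma \ref{dense}, there is an independent tuple $(j_w)_{w\in B}$ such that $d(j_w,k_w)<\epsilon/3$, and such that $d(f_sj_w,j_{sw})<\delta$ whenever $s\in\{a,b\}$ and $w,sw\in B$. For fixed $s$, the tuples $(f_sj_w)$ and $(j_{sw})$, indexed by these $w$, are independent. Lemma \ref{extend} gives $h_s\in\HP$ with $d(h_s,\id)<\epsilon_1$ and $h_sf_sj_w=j_{sw}$.

The pair $\mathbf{g}=(h_af_a,h_bf_b)$ lies in $\mathcal{N}$, and induction on word length gives $g_wj_1=j_w$ for all $w\in B$. Approximating $\mathbf{g}$ by conjugates of $\ff$, we find $h$ with $d(h,\id)<\epsilon/3$ and
\[
d(hf_wh^{-1}j_1,j_w)<\epsilon/3\qquad(w\in B).
\]
Then $k=h^{-1}j_1$ satisfies $d(f_wk,k_w)<\epsilon$ for all $w\in B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, assuming Lemma \ref{failure}]
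Since $\HP$ has a dense conjugacy class \cite{BM,PS}, the union $\mathcal{U}'$ of the conjugates of $\mathcal{U}$ is open and dense. A non-meager diagonal class in $\HP^2$ would meet $\mathcal{U}'\times\HP$, and hence $\mathcal{U}\times\HP$. This is impossible by Lemmas \ref{necessary} and \ref{failure}. For $n>2$, each diagonal class is contained in the product of a class of pairs with $\HP^{n-2}$, so it is meager too.
\end{proof}

\section{Proof of Lemma \ref{failure}}

Fix a surjection $q\colon P\to[0,1]$. Let $\mathcal{U}$ be the open set of all $f\in\HP$ such that
\[
qf<\tfrac15\ \text{ on }q^{-1}\bigl([0,\tfrac15]\cup[\tfrac45,1]\bigr),\qquad qf>\tfrac45\ \text{ on }q^{-1}\bigl([\tfrac25,\tfrac35]\bigr).
\]
To see that $\mathcal{U}\ne\emptyset$, apply (P3) to $q$ and $Tq$, where $T\colon[0,1]\to[0,1]$ equals $0$ on the two outer intervals and $1$ on the middle one. The purpose of $\mathcal{U}$ is to provide a function that shadowing with a fixed accuracy determines to any precision.

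\begin{lem}\label{code}
For $f\in\mathcal{U}$, there are a surjection $\pi\colon P\to[0,1]$ and $\epsilon>0$ such that, for every $L\ge1$,
\[
\max_{0\le n<L}d(f^n(y),f^n(z))<\epsilon\quad\text{implies}\quad|\pi(y)-\pi(z)|\le2^{-L}.
\]
\end{lem}

\begin{proof}
Consider the complete space of maps $\phi\colon P\to[0,1]$ that equal $0$ where $q\le1/5$ and equal $1$ where $q\ge4/5$. Send $\phi$ to the function equal to $(\phi f)/2$ where $q\le1/2$ and to $1-(\phi f)/2$ where $q\ge1/2$. Both expressions equal $1/2$ where $2/5\le q\le3/5$. By the definition of $\mathcal{U}$, this is a contraction of the space into itself. Let $\pi$ be its fixed point.

Choose $\epsilon$ so that $d(y,z)<\epsilon$ implies $|q(y)-q(z)|<1/10$. For such $y,z$, either $q(y)$ and $q(z)$ are on the same side of $1/2$, or $\pi(y)=\pi(z)=1/2$. In both cases $|\pi(y)-\pi(z)|\le|\pi f(y)-\pi f(z)|/2$. Iterating gives the lemma.
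\end{proof}

For the rest of the section, fix $\ff\in\mathcal{U}\times\HP$, and take $\pi$ and $\epsilon$ for $f_a$. For a non-empty finite set $B\subset F$, define a pseudometric on $\CP$ by
\[
\rho_B(\lambda,\mu)=\max_{w\in B}\|\pi f_w\lambda-\pi f_w\mu\|.
\]
The {\em defect} of a subcontinuum $C$ on $B$ is
\[
\Delta_B(C)=\inf\{\rho_B(e,\id)\colon e\in\CP,\ e(P)\subset C\}.
\]

\begin{lem}\label{defect}
\begin{itemize}
\item[(1)] $\Delta_B$ is continuous, and $C\subset C'$ implies $\Delta_B(C)\ge\Delta_B(C')$.
\item[(2)] $\Delta_B(f_u(C))=\Delta_{Bu}(C)$ for $u\in F$.
\item[(3)] $|\Delta_B(\lambda(C))-\Delta_B(\mu(C))|\le\rho_B(\lambda,\mu)$ for $\lambda,\mu\in\CP$.
\end{itemize}
\end{lem}

\begin{proof}
Monotonicity is clear, and continuity follows from Lemma \ref{near}(2). Property (2) follows from $\rho_B(f_uef_u^{-1},\id)=\rho_{Bu}(e,\id)$. By Lemma \ref{lift}, $\Delta_B(\lambda(C))$ is the infimum of $\rho_B(\lambda e,\id)$ over all $e\colon P\to C$, and the same holds for $\mu$. Since $\rho_B(\lambda e,\mu e)\le\rho_B(\lambda,\mu)$, we obtain (3).
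\end{proof}

Call $C$ {\em full} if $\Delta_B(C)=0$ for every $B$. The continuum $P$ is full, and a point is not, since $\pi$ is non-constant. By continuity, the intersection of a nested family of full continua is full. Hence minimal full continua exist, and by Lemma \ref{defect}(2) each $f_u$ permutes them.

Let $A\subset F$ be the set of reduced words whose rightmost letter is not $b^{\pm1}$, including the empty word. Then $aA=A$, and every element of $F$ is uniquely of the form $ub^i$ with $u\in A$ and $i\in\mathbb{Z}$.

\begin{lem}\label{shrink}
Every minimal full continuum $D$ is the limit of subcontinua $D^{(m)}\subset D$ such that $\Delta_{B_m}(D^{(m)})>0$ for some finite sets $B_m\subset A$.
\end{lem}

\begin{proof}
Let $x$ be a fixed point of $f_a$. The continua containing $x$ are nested, so there is a smallest full one, $C$. By (P1) and (P2), $C$ is the limit of an increasing sequence of proper subcontinua $C_m$ of $C$ containing $x$.

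Fix $m$. Since $C_m$ is not full, $\Delta_B(C_m)>0$ for some $B$. The continua $C_m$ and $f_a(C_m)$ are nested, so $f_s(C_m)\subset C_m$ for some $s\in\{a,a^{-1}\}$. For all $n\ge0$,
\[
\Delta_{Bs^n}(C_m)=\Delta_B(f_s^n(C_m))\ge\Delta_B(C_m)>0.
\]
For large $n$ we have $Bs^n\subset A$. Take this set as $B_m$.

We now transfer these continua to $D$. Since $D$ is full, there are maps $e_n\colon P\to D$ with $\rho_B(e_n,\id)\to0$ for every finite $B$. Passing to a subsequence, we may assume that for each $m$ the continua $e_n(C_m)$ converge to some $D^{(m)}\subset D$. Lemma \ref{defect}(1),(3) gives
\[
\Delta_B(D^{(m)})=\Delta_B(C_m)\qquad\text{for all $B$ and $m$}.
\]
In particular, $\Delta_{B_m}(D^{(m)})>0$. The $D^{(m)}$ increase, and their limit $D'\subset D$ satisfies $\Delta_B(D')=\Delta_B(C)=0$ for every $B$. By minimality, $D'=D$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{failure}]
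Suppose that $\ff$ has parametric shadowing, and let $\delta$ correspond to $\epsilon$. Choose $0<\gamma<\delta/2$ such that $f_b$ maps $\gamma$-close points to $\delta/2$-close points. Fix a minimal full continuum $D$ and two points $y,y'$ in different composants of $D$. The continua $D_i=f_b^i(D)$, $0\le i<100$, are also minimal full.

\smallskip
{\bf Step 1: choice of constants.}
Let $0\le i<100$. By Lemmas \ref{shrink} and \ref{near}(2), there are maps $\theta_i\colon D_i\to D_i$ arbitrarily close to the identity such that $\Delta_{B_i}(\theta_i(D_i))>0$ for some finite $B_i\subset A$. By (P6) for the pseudo-arc $D_i$, we can choose such a $\theta_i$ and a homeomorphism $\psi_i$ of $D_i$, both $\gamma$-close to the identity, with
\[
\psi_i(f_b^i(y))=\theta_i(f_b^i(y)).
\]
Fix $\eta>0$ such that $\Delta_{B_i}(\theta_i(D_i))>3\eta$ for all these $i$, and write $\Delta^i=\Delta_{B_ib^i}$.

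Since $P$ is chainable, there are an integer $N$ and a map $s\colon P\to[0,N]$ such that $|s(z)-s(z')|<3$ implies $|\pi f_w(z)-\pi f_w(z')|<\eta$ for all $w\in\bigcup_iB_ib^i$. Lemma \ref{near}(1) gives the following for subcontinua $C,C'$.
\begin{itemize}
\item[(A)] If every point of $s(C)$ is at distance less than $3$ from $s(C')$, then $\Delta^i(C')\le\Delta^i(C)+\eta$ for $0\le i<100$.
\end{itemize}
Put $M=50N+100$.

\smallskip
{\bf Step 2: a pseudo orbit of maps.}
Take $\tau\colon D\to[0,1/2]$ with $\tau^{-1}(0)=\{y\}$ and $\tau^{-1}(1/2)=\{y'\}$, and let
\[
W=\{(z,t)\in D\times[0,M]\colon{\rm dist}(t,\mathbb{Z})=\tau(z)\}.
\]
This is a row of $2M$ copies of $D$, glued alternately at $y'$ and at $y$. Placing maps given by (P2) end to end shows that $W$ is chainable. By (P3), there is a surjection $(\kappa,\sigma)\colon P\to W$. Thus $\kappa$ maps $P$ to $D$, and $\sigma(P)=[0,M]$.

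For $0\le i<100$, define
\[
\kappa_i(z)=
\begin{cases}
\psi_if_b^i\kappa(z)&\text{if $\sigma(z)\in[n,n+1]$ for some integer $n\equiv i\pmod{100}$},\\
\theta_if_b^i\kappa(z)&\text{otherwise}.
\end{cases}
\]
Where $\sigma$ is an integer we have $\kappa=y$, and the two expressions agree. So $\kappa_i$ is continuous. For all other $i\in\mathbb{Z}$, put $\kappa_i=f_b^i\kappa$. Then $d(\kappa_i,f_b^i\kappa)<\gamma$, and hence $d(f_b\kappa_i,\kappa_{i+1})<\delta$, for every $i\in\mathbb{Z}$. Set
\[
k_{ub^i}=f_u\kappa_i\qquad(u\in A,\ i\in\mathbb{Z}).
\]
We have $f_ak_w=k_{aw}$ for all $w$, and $f_bk_w=k_{bw}$ unless $w$ is a power of $b$. Therefore $(k_w)$ is a $\delta$-pseudo orbit of maps.

\smallskip
{\bf Step 3: the shadowing map.}
Choose $L\ge1$ with $2^{-L}\le\eta$. Let $k\in\CP$ be given by parametric shadowing for the finite set of words $a^nub^i$ with $0\le n<L$, $0\le i<100$ and $u\in B_i$. Since $a^nu\in A$, we have $d(f_a^nf_uf_b^ik,f_a^nf_u\kappa_i)<\epsilon$ for these words. Lemma \ref{code} yields $\rho_{B_i}(f_b^ik,\kappa_i)\le\eta$. By Lemma \ref{defect}, every subcontinuum $E$ of $P$ satisfies
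\[
|\Delta^i(k(E))-\Delta_{B_i}(\kappa_i(E))|\le\eta\qquad(0\le i<100).
\]
This has two consequences, in which congruences are modulo $100$.
\begin{itemize}
\item[(B)] If $\sigma(E)\supset[n,n+1]$ for some $n\equiv i$, then $\Delta^i(k(E))\le\eta$.
\item[(C)] If $\sigma(E)$ meets no interval $[n,n+1]$ with $n\equiv i$, then $\Delta^i(k(E))>2\eta$.
\end{itemize}
For (B), use (P5) to find a subcontinuum $E'\subset E$ with $\sigma(E')=[n,n+1]$. The continuum $\kappa(E')$ contains $y$ and $y'$, so it equals $D$. Hence $\kappa_i(E)=D_i$, which is full. For (C), note that $\kappa_i(E)\subset\theta_i(D_i)$.

\smallskip
{\bf Step 4: the contradiction.}
By Lemma \ref{path}, there are a surjection $t\colon P\to[0,1]$ and maps $\tilde\sigma\colon[0,1]\to[0,M]$ and $\tilde s\colon[0,1]\to[0,N]$ with
\[
\|\tilde\sigma t-\sigma\|<1,\qquad\|\tilde st-sk\|<1.
\]
Divide $[0,1]$ into consecutive closed intervals $T_1,\dots,T_m$ such that each $\tilde\sigma(T_j)$ has length between $4$ and $8$. To do so, cut whenever the oscillation reaches $4$, and add the remainder to the last interval. Note that $m\ge2$. By (P5), choose subcontinua $E_j$, and $E'_j$ for $j<m$, with
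\[
t(E_j)=T_j,\qquad t(E'_j)=T_j\cup T_{j+1}.
\]
The interval $\sigma(E_j)$ has length greater than $2$, so it contains $[n_j,n_j+1]$ for some integer $n_j$. For $j<m$, we have
\begin{equation}\label{range}
|\sigma(z)-n_j|<18\qquad\text{whenever }t(z)\in T_j\cup T_{j+1}.
\end{equation}
Let $K_j$ be the smallest closed interval with integer endpoints containing $\tilde s(T_j)$.

We check the hypotheses of Lemma \ref{intervals}. Consecutive $K_j$ intersect, and $|n_{j+1}-n_j|<18$ by \eqref{range}. Suppose that $K_l\subset K_j\cup K_{j+1}$, and let $i$ be the residue of $n_l$ modulo $100$. Every point of $sk(E_l)$ is at distance less than $1$ from $K_l$, hence less than $2$ from $\tilde s(T_j\cup T_{j+1})$, hence less than $3$ from $sk(E'_j)$. By (A) and (B),
\[
\Delta^i(k(E'_j))\le\Delta^i(k(E_l))+\eta\le2\eta.
\]
By (C), $\sigma(E'_j)$ meets $[n,n+1]$ for some $n\equiv n_l$, and \eqref{range} gives $|n-n_j|\le20$.

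Lemma \ref{intervals} now shows that $n_1,\dots,n_{m-1}$ lie in an interval of length $50N+40$. By \eqref{range}, $\sigma(P)$ has length at most $50N+76<M$. This contradicts $\sigma(P)=[0,M]$.
\end{proof}

\section{Shadowing for a single map}

In this section we prove Theorem \ref{single}. A {\em staircase} is a piecewise linear path $(\alpha,\beta)\colon[0,1]\to[0,1]^2$ with successive vertices
\[
(0,0),\ (v_1,0),\ (v_1,h_1),\ (v_2,h_1),\ \dots,\ (v_m,h_m),\ (1,h_m),
\]
where $m\ge2$, $h_m\in\{0,1\}$, and $v_1,\dots,v_m,h_1,\dots,h_{m-1}$ are distinct points of $(0,1)$. Its {\em edges} are the closed parameter intervals between successive vertices. The path is affine and injective on each edge, and the edges are alternately horizontal and vertical. Every path in the square from $(0,0)$ to $(1,0)$ or $(1,1)$ is a uniform limit of staircases with the same endpoints. Put
\[
V=\{v_1,\dots,v_m\},\qquad H=\{0,h_1,\dots,h_{m-1},1\}.
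\]
These sets are disjoint. Consider the compact polyhedra
\[
\Gamma_n=\{(t_0,\dots,t_n)\in[0,1]^{n+1}\colon\beta(t_i)=\alpha(t_{i+1})\text{ for }0\le i<n\},
\]
which form an inverse sequence under deletion of the last coordinate. The next lemma selects one component of each. Its proof is a general position argument of the kind used for the mountain climbing problem \cite{GPY}.

\begin{lem}\label{arc}
At most one subcontinuum of $\Gamma_n$ contains both a point with $t_0=0$ and a point with $t_0=1$. If it exists, it is a component of $\Gamma_n$.
\end{lem}

\begin{proof}
For $t\in\Gamma_n$, put $x_i=\alpha(t_i)$ for $i\le n$, and $x_{n+1}=\beta(t_n)$. If $x_i\in H$ and $i\le n$, then $t_i$ lies on no vertical edge, and so $x_{i+1}\in H$.

Fix $t$, and call an index $j$ {\em free} if the function $x_j$ is constant on no neighborhood of $t$ in $\Gamma_n$. If $j\le n$ is free, then $t_j$ lies on a horizontal edge, so $x_{j+1}\in H$. If $l\ge1$ is free, then $t_{l-1}$ lies on a vertical edge, so $x_{l-1}\in V$. Free indices $j,l$ with $l\ge j+2$ would therefore give $x_{l-1}\in H\cap V$, which is impossible. Thus the free indices lie in $\{j,j+1\}$ for some $j\le n$. The staircase is locally injective, so the coordinate $t_j$ is injective on a neighborhood of $t$. It follows that every component of $\Gamma_n$ is a point, an arc or a circle.

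Since $\alpha^{-1}(0)=\{0\}$ and $\alpha^{-1}(1)=\{1\}$, the only points with $t_0\in\{0,1\}$ are $(0,\dots,0)$ and $(1,h_m,\dots,h_m)$. At these points no $t_i$ lies on a vertical edge, so only the index $0$ can be free. Hence $t_0$ is locally injective there and takes an extreme value. If a continuum contains both points, their component is thus an arc with these endpoints, and the continuum is the whole arc.
\end{proof}

Call $\tau>0$ {\em admissible} if distinct points of $V\cup H$ are more than $4\tau$ apart. For such $\tau$ and a surjection $r\colon P\to[0,1]$, consider the open set
\[
\mathcal{O}=\{f\in\CP\colon\|\alpha rf-\beta r\|<\tau\}.
\]

\begin{lem}\label{trace}
For $f\in\mathcal{O}$ there is $\delta>0$ such that, given any $\delta$-pseudo orbit $(x_i)$ and any continuous $\delta$-method $(\chi_i)$, some $z\in P$ satisfies
\[
|\alpha r(\chi_i(z))-\alpha r(x_i)|\le2\tau\qquad(i\ge0).
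\]
\end{lem}

\begin{proof}
Take a nondecreasing map $\zeta\colon[0,1]\to[0,1]$ with $\|\zeta-\id\|\le\tau$ which sends the closed $\tau$-neighborhood of each $c\in V\cup H$ to $c$. Put $p=\zeta\alpha r$. This is a surjection onto $[0,1]$.

Suppose that $|\beta(t)-\alpha(t')|\le\tau$. We claim that $(\zeta\alpha(t),\zeta\alpha(t'))$ lies in the image of every edge containing $t$. If that image is $[v,v']\times\{h\}$, then $\zeta\alpha(t)\in[v,v']$ and $\zeta\alpha(t')=h$. If it is $\{v\}\times[h,h']$, then $\zeta\alpha(t)=v$ and $\zeta\alpha(t')\in[h,h']$. Let $R(t,t')$ be the parameter of this point on that edge. If $t$ belongs to two edges, both give $R(t,t')=t$. So $R$ is well defined and continuous.

Choose $\delta_0>0$ such that every continuous $\delta_0$-method $\chi$ satisfies $\|\alpha r\chi_{i+1}-\beta r\chi_i\|<\tau$ for all $i$. For such $\chi$, put
\[
\Phi_n^\chi(z)=\bigl(R(r\chi_i(z),r\chi_{i+1}(z))\bigr)_{i=0}^n.
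\]
The staircase sends the $i$-th coordinate of this point to $(p\chi_i(z),p\chi_{i+1}(z))$. Hence $\Phi_n^\chi(P)$ is a subcontinuum of $\Gamma_n$. It contains points with $t_0=0$ and with $t_0=1$, because $p\chi_0=p$ is surjective. By Lemma \ref{arc}, it is a component $L_n$ that does not depend on $\chi$. In particular, the projections $L_{n+1}\to L_n$ are surjective, so the selected components satisfy the Mittag-Leffler condition.

Let $\delta<\delta_0$ correspond to $\delta_0$ in (P6). Given a $\delta$-pseudo orbit $(x_i)$, choose $g_i\in\HP$ with $d(g_i,\id)<\delta_0$ and $g_if(x_i)=x_{i+1}$. Then $\chi'_0=\id$ and $\chi'_{i+1}=g_if\chi'_i$ define a continuous $\delta_0$-method with $\chi'_i(x_0)=x_i$. For any continuous $\delta$-method $\chi$ and any $n$, there is $z_n\in P$ with $\Phi_n^\chi(z_n)=\Phi_n^{\chi'}(x_0)$. A limit point $z$ of $(z_n)$ satisfies $p\chi_i(z)=p(x_i)$ for all $i$, and the estimate follows from $\|\zeta-\id\|\le\tau$.
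\end{proof}

It remains to find such sets $\mathcal{O}$ near every map. We do this by running twice through a chain that starts at a fixed point.

\begin{lem}\label{model}
Let $f_0\in\CP$ and $\epsilon>0$. The staircase, the surjection $r$ and the admissible number $\tau$ can be chosen so that
\begin{itemize}
\item[(1)] $|\alpha r(y)-\alpha r(z)|\le2\tau$ implies $d(y,z)<\epsilon$,
\item[(2)] $d(f,f_0)<\epsilon$ for every $f\in\mathcal{O}$,
\item[(3)] $\mathcal{O}\ne\emptyset$, and $\mathcal{O}$ contains a homeomorphism if $f_0$ is surjective.
\end{itemize}
\end{lem}

\begin{proof}
Let $x$ be a fixed point of $f_0$. Choose a surjection $q\colon P\to[0,1]$ with $q(x)=0$, and $\eta>0$, such that $|q(y)-q(z)|<6\eta$ implies $d(y,z)<\epsilon$. By Lemma \ref{path}, $(q,qf_0)$ can be approximated arbitrarily well by $(\alpha_0t,\beta_0t)$, where $t\colon P\to[0,1]$ is a surjection and $(\alpha_0,\beta_0)$ is a path in the square starting at $(0,0)$. After multiplying by constants close to $1$, we may assume that $\alpha_0$ is onto $[0,1]$, and that $\beta_0$ is too if $f_0$ is surjective.

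Let $\Lambda(u)=\min\{2u,2-2u\}$. Define $\alpha$ to be $(\alpha_0\Lambda)/2$ until the first time at which $\alpha_0\Lambda=1$, and $1-(\alpha_0\Lambda)/2$ afterwards. Define $\beta$ from $\beta_0$ in the same way if $f_0$ is surjective, and put $\beta=(\beta_0\Lambda)/2$ otherwise. Then $\Lambda\alpha=\alpha_0\Lambda$ and $\Lambda\beta=\beta_0\Lambda$. The path $(\alpha,\beta)$ goes from $(0,0)$ to $(1,1)$ in the first case, and to $(1,0)$ in the second.

By (P3), there are surjections $r\colon P\to[0,1]$ with $\Lambda r$ arbitrarily close to $t$. Replace $(\alpha,\beta)$ by a nearby staircase with the same endpoints. If all approximations are fine enough, then
\[
\|q-\Lambda\alpha r\|<\eta,\qquad\|qf_0-\Lambda\beta r\|<\eta.
\]
Take an admissible $\tau<\eta$. Under the hypothesis of (1), we have $|q(y)-q(z)|<2\eta+4\tau<6\eta$. For $f\in\mathcal{O}$, we have $\|qf-qf_0\|<2\eta+2\tau<6\eta$. This proves (1) and (2). Since $\alpha r$ is surjective, Lemma \ref{lift} shows that $\mathcal{O}\ne\emptyset$. If $f_0$ is surjective, then so is $\beta r$, and (P3) gives a homeomorphism in $\mathcal{O}$.
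\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
For $j\ge1$, let $\mathcal{G}_j$ be the union of all the sets $\mathcal{O}$ that satisfy Lemma \ref{model}(1) with $\epsilon=1/j$. By Lemma \ref{model}, $\mathcal{G}_j$ meets each of $\CP$, $\SP$ and $\HP$ in an open dense subset. By Lemma \ref{trace}, every $f\in\bigcap_{j\ge1}\mathcal{G}_j$ has bi-shadowing.
\end{proof}

\end{document}
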